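\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon^{\alpha\beta}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}

\title{Gauge field theory on $\kappa$-Minkowski space\\
to all orders in the deformation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $U(N)$ gauge theory with Dirac fermions on $\kappa$-Minkowski
spacetime of any dimension, including four, in closed form and at finite
deformation parameter. The action is real, invariant under $\star$-gauge
transformations and has the standard commutative limit. Wilson lines of
imaginary length compensate for the lack of cyclicity of the integral.
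We also construct a unitary Seiberg-Witten map to all orders. Using its
ambiguities we prove the conjecture of Dimitrijevi\'c, Jonke and M\"oller
that the effective fermion action can be obtained by minimal substitution in
the $\kappa$-deformed Dirac operator. A second choice gives an effective action
invariant under the full undeformed Poincar\'e group to all orders.
\end{abstract}

\section{Introduction}

Field theories and gauge theories on $\kappa$-Minkowski spacetime were set up in
Refs.~\cite{f1,f2}. On this basis Dimitrijevi\'c, Jonke and M\"oller \cite{DJM}
obtained an effective $U(1)$ action with fermions, and its conserved current,
to first order in the deformation parameter $a=1/\kappa$. They chose the
Seiberg-Witten map so that the coordinates do not appear explicitly in this
action, and they conjectured the form of its fermionic part to all orders.
Here we construct the gauge theory without expanding in $a$, and we prove
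their conjecture.

The main obstacle is that the ordinary integral is not cyclic, while the measures
that make it cyclic spoil the commutative limit. The twist approach of
Refs.~\cite{DJ,DJP} deals with this perturbatively and gives first-order actions.
Mathieu and Wallet \cite{MW} found an action that is exact in $a$, but it is gauge
invariant only in five dimensions; see also the reviews \cite{rev}.
In the semiclassical approximation, where $\star$-commutators are replaced by
Poisson brackets \cite{KKV,KSS}, four-dimensional $U(1)$ actions are known
\cite{KSS,K1}. Kurkov \cite{K2} has shown that one of them, without matter, is
mapped to Maxwell theory and inherits its Poincar\'e symmetry. Finally, twists
built from symmetries of the undeformed theory give exact actions under a
unimodularity condition \cite{BM}. For the light-like $\kappa$-Minkowski space
this condition has been met with the help of supersymmetry \cite{susy}.

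Our first result is the action (\ref{S}). It is defined for every real $a$, in every
dimension and for every $U(N)$, and it involves only the gauge potential and the
fermions. Its gauge part reproduces that of Ref.~\cite{DJM} at first order, and an
action of the type found in Ref.~\cite{K1} in the semiclassical limit. Our second
result is equation (\ref{Seff}). It extends the final action of Ref.~\cite{DJM} to
all orders and to $U(N)$, and it contains a version of the result of
Ref.~\cite{K2} for the full $\star$-product and with charged matter.

The second section introduces the $\star$-product and a notion of weight adapted to
the integral. In the third section we construct the Wilson lines, the covariant
Dirac operator and the Seiberg-Witten map. The fourth section contains the
action, its field equations and its limits. In the fifth section we study
spacetime symmetries, prove the conjecture and discuss the conserved current.

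\section{$\kappa$-Minkowski spacetime}

The coordinates of the $(n+1)$-dimensional $\kappa$-Minkowski spacetime obey
\begin{equation}
[x^n,x^j]_\star=iax^j,\qquad [x^i,x^j]_\star=0,\qquad i,j=0,\dots,n-1 .
\end{equation}
Greek indices $\mu,\nu,\rho,\sigma$ run from $0$ to $n$, and
$\bx=(x^0,\dots,x^{n-1})$. The metric $\eta$ is diagonal with one entry $+1$ and
all others $-1$. The case $\eta_{nn}=-1$ is that of Ref.~\cite{DJM}, while
$\eta_{nn}=+1$ is the timelike deformation.

We use the $\star$-product of the abelian twist \cite{DJ},
\begin{equation}
f\star g=f\exp\Big(\frac{ia}{2}\eps\overleftarrow{X}_\alpha
\overrightarrow{X}_\beta\Big)g,\qquad X_1=\p_n,\quad X_2=x^j\p_j,
\end{equation}
where $\alpha,\beta=1,2$ and $\epsilon^{12}=1$. Functions may be matrix valued.
On Fourier modes in $x^n$ the product reads
\begin{equation}\label{modes}
e^{ikx^n}u(\bx)\star e^{ik'x^n}v(\bx)
=e^{i(k+k')x^n}\,u(e^{ak'/2}\bx)\,v(e^{-ak/2}\bx).
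\end{equation}
It is associative and $(f\star g)^\dagger=g^\dagger\star f^\dagger$. The shift
$E^s=e^{-isa\p_n}$, $s\in\mathbb R$, multiplies the mode $k$ by $e^{sak}$. It is an
automorphism of the product, and (\ref{modes}) gives
\begin{equation}\label{leib}
(E^sf)^\dagger=E^{-s}f^\dagger,\qquad
\p_j(f\star g)=\p_jf\star E^{1/2}g+E^{-1/2}f\star\p_jg .
\end{equation}

To work at finite $a$ we need a space of fields\footnote{A similar algebra, with
compact support in $k$, is studied in Ref.~\cite{DS}.}. Let $\cB$ consist of the
functions $f=\int dk\,e^{ikx^n}f_k(\bx)$, with $f_k$ a Schwartz function depending
continuously on $k$, for which all the norms
\begin{equation}
\|f\|_{q,M}=\sup_k e^{M|k|}\,|f_k|_q,\qquad
|u|_q=\max_{|I|\le q}\,\sup_{\bx}\,(1+|\bx|)^q\,\|\p^Iu(\bx)\|
\end{equation}
are finite. Polynomials times Gaussians belong to $\cB$. The space is complete and
stable under $\p_\mu$ and $E^s$, with $\|E^sf\|_{q,M}\le\|f\|_{q,M+|sa|}$. For a
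product of $l$ factors we have
\begin{equation}\label{bound}
\|f_1\star\dots\star f_l\|_{q,M}\le l^q\prod_{i=1}^l\|f_i\|_{q,\,M+q|a|+2}.
\end{equation}
Indeed, by (\ref{modes}) the mode $k$ of the product is the integral over
$k_1+\dots+k_l=k$ of $\prod_if_{i,k_i}(c_i\bx)$, where $|\log c_i|\le|a|\bar k/2$ and
$\bar k=\sum_i|k_i|$. A derivative of order at most $q$ produces at most $l^q$ terms,
each with a factor at most $e^{q|a|\bar k/2}$. Absorbing $(1+|\bx|)^q$ in the first
function costs another such factor. Using $|k|\le\bar k$ we are left with
$\int d^{l-1}k\,e^{-2\bar k}\le1$, which proves (\ref{bound}).

A derivative with respect to $a$ only inserts factors $k_i$ and $X_2$. It therefore
obeys a bound of the same form, with larger $q$ and $M$ and a higher power of $l$.
Hence products are smooth in $a$, and the identities of this section also hold
as formal power series.

We now attach to each field a real number, its \emph{weight}. For $f$ of weight $v$
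and $g$ of weight $w$ we define a field of weight $v+w$ by
\begin{equation}\label{circ}
f\circ g=(E^{-w/2}f)\star(E^{v/2}g)
=f\exp\Big(\frac{ia}{2}\eps\overleftarrow{\Lie}_\alpha
\overrightarrow{\Lie}_\beta\Big)g .
\end{equation}
Here $\Lie_1=\p_n$, and $\Lie_2=X_2+w$ on a field of weight $w$. For components of
differential forms $\Lie_\alpha$ is the Lie derivative along $X_\alpha$, but we shall
also need fractional weights. The product is associative, since for weights
$u,v,w$ both bracketings of $f\circ g\circ h$ equal
$E^{-(v+w)/2}f\star E^{(u-w)/2}g\star E^{(u+v)/2}h$. We let $\p_\mu$ raise the
weight by $w_\mu$, where
\begin{equation}
w_j=1,\qquad w_n=0 .
\end{equation}
The index on $w_\mu$ does not count in the summation convention. By (\ref{leib}) and
(\ref{circ}), $(f\circ g)^\dagger=g^\dagger\circ f^\dagger$, and $\p_\mu$ and
$\Lie_\alpha$ are mutually commuting derivations of $\circ$.

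The integral of $f\in\cB$ is $\int f=2\pi\int d^n\bx\,f_0(\bx)$. It is the Lebesgue
integral whenever $f$ is integrable. From (\ref{modes}),
\[
\int f\circ g=2\pi\int dk\;e^{-a(v+w)k/2}\int d^n\bx\;
f_k(e^{-ak/2}\bx)\,g_{-k}(e^{-ak/2}\bx).
\]
Rescaling $\bx$ gives the Jacobian $e^{ank/2}$. Therefore
\begin{equation}\label{cyc}
\int f\circ g=\int fg,\qquad \int\tr f\circ g=\int\tr g\circ f
\qquad\text{if } v+w=n .
\end{equation}
The ordinary integral is thus cyclic on expressions of total weight $n$.

Matter fields $\psi$ are given the weight $n/2$ and the scalar product
$\int\phi^\dagger\psi$. Let $L(f)\psi=(E^{-n/4}f)\star\psi$, which is $f\circ\psi$
with $f$ taken at weight zero. By (\ref{cyc}) and associativity,
$L(f)^\dagger=L(f^\dagger)$. Moreover $E^s$ is a hermitean operator and
$E^sL(f)E^{-s}=L(E^sf)$. For a field $f$ of weight $w$ we put
\begin{equation}
\widehat f=E^{w/2}L(f)E^{w/2},\qquad\text{and}\qquad P_\mu=E^{w_\mu/2}\p_\mu .
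\end{equation}
These relations and (\ref{leib}) give
\begin{equation}\label{hat}
\widehat f\,\widehat g=\widehat{f\circ g},\qquad
(\widehat f\,)^\dagger=\widehat{f^\dagger},\qquad
[P_\mu,\widehat f\,]=\widehat{\p_\mu f},\qquad P_\mu^\dagger=-P_\mu .
\end{equation}
The Dirac derivatives, which form a vector under the $\kappa$-Lorentz algebra
\cite{f1}, are the antihermitean operators
\begin{equation}\label{D}
D_j=P_j,\qquad D_n=\frac{E^{-1}-E}{2ia}+\frac{ia}{2}\,\eta_{nn}\,P_jE^{-1}P^j .
\end{equation}

Ref.~\cite{DJM} uses the symmetric $\star$-product and a measure $\mu(x)$ with
$\p_n\mu=0$ and $X_2\mu=-n\mu$. The two formulations are related as follows. Put
\begin{equation}
Z_1=\p_n,\quad Z_2=X_2+\frac n2,\quad
\varphi=\frac{\sin(a\p_n/2)}{a\p_n/2},\quad
T_0=\varphi^{-X_2},\quad T=\varphi^{-Z_2}.
\end{equation}
The $Z_\alpha$ are antihermitean, so $T=1+O(a^2)$ is unitary. Equation (\ref{modes})
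is the multiplication law of the ordered exponentials
$e^{ik\hat x^n/2}e^{ip_j\hat x^j}e^{ik\hat x^n/2}
=e^{ik\hat x^n+ip_j\hat x^j/\varphi}$, with $\varphi$ evaluated on the mode $k$.
Hence $T_0$ maps $\star$ to the symmetric product. Since
$\mu^{1/2}X_2\mu^{-1/2}=Z_2$, the substitution
\begin{equation}\label{dict}
\tilde\psi=\mu^{-1/2}T\psi
\end{equation}
turns $L(f)$ into symmetric $\star$-multiplication by $T_0f$, and
$\int\phi^\dagger\psi$ into $\int\mu\,\tilde\phi^\dagger\tilde\psi$. Finally,
$T\p_jT^{-1}=\varphi\,\p_j$, so that $D^*_\mu=TD_\mu T^{-1}$ is
\begin{equation}\label{Dstar}
D^*_j=\frac{e^{-ia\p_n}-1}{-ia\p_n}\,\p_j,\qquad
D^*_n=\frac{\sin a\p_n}{a}+\eta_{nn}\frac{\cos a\p_n-1}{ia\p_n^2}\,\p_j\p^j .
\end{equation}
These are the derivatives of Ref.~\cite{DJM}, and $\mu^{-1/2}D^*_\mu\mu^{1/2}$ are the
antihermitean versions used there.

\section{Gauge fields and the Seiberg-Witten map}

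The gauge parameter $\Lambda$ and the components $A_\mu$ of the potential are
hermitean $N\times N$ matrices with entries in $\cB$, of weights $0$ and $w_\mu$.
Commutators and anticommutators of these fields are taken with $\circ$. The gauge
transformations
\begin{equation}\label{gt}
\delta_\Lambda\psi=i\Lambda\circ\psi,\qquad
\delta_\Lambda A_\mu=\fD_\mu\Lambda,\qquad \fD_\mu f=\p_\mu f+i[f,A_\mu],
\end{equation}
close on the $\star$-commutator of the parameters. A field $\chi$ of any weight is
called covariant if $\delta_\Lambda\chi=i[\Lambda,\chi]$. Since $\p_\mu$ is a
derivation, the usual computation shows that
\begin{equation}
F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu-i[A_\mu,A_\nu]
\end{equation}
is covariant. It is hermitean and has weight $w_\mu+w_\nu$. So far this is the twisted
calculus of Ref.~\cite{DJ} written in components.

The difficulty with the action is now visible. The squares of $F_{nj}$ and $F_{ij}$
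have weights $2$ and $4$, whereas (\ref{cyc}) requires weight $n$. The constant $1$,
taken at a nonzero weight, is not covariant. We therefore look for a covariant
field of arbitrary weight $s$ that tends to $1$ as $a\to0$. Consider the Wilson line
\begin{equation}\label{U}
U_s=\sum_{l=0}^\infty(-sa)^l
\int\limits_{-\frac12<\tau_1<\dots<\tau_l<\frac12}d^l\tau\;
(E^{s\tau_1}A_n)\star\dots\star(E^{s\tau_l}A_n),
\end{equation}
which runs along the $x^n$ direction over the imaginary length
$sa$.\footnote{A field of weight $w$ transforms like a dipole of imaginary length
$wa$. Wilson lines were used to change the length of real dipoles in
Ref.~\cite{BG}. Ordered exponentials of the form (\ref{U}) are also familiar from
the theory of operator algebras \cite{Araki}.}
By (\ref{bound}), the $l$-th term has norm at most
$l^q(|sa|\,\|A_n\|_{q,M'})^l/l!$, with $M'$ independent of $l$. Hence $U_s-1\in\cB$
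for all real $a$ and $s$, with no smallness condition on $A_n$, and $U_s$ is smooth
in $a$. The substitution $\tau_i\to-\tau_{l+1-i}$ shows that $U_s^\dagger=U_s$.

The function $W_s=E^{s/2}U_s$ solves
\begin{equation}\label{W}
\frac{dW_s}{ds}=-a\,W_s\star E^sA_n,\qquad W_0=1 .
\end{equation}
Solutions of such linear equations are unique, by iteration and (\ref{bound}). Using
$dE^s/ds=-ia\p_nE^s$, one checks that both $Y_s=\delta_\Lambda W_s$ and
$Y_s=i\Lambda\star W_s-iW_s\star E^s\Lambda$ solve
\[
\frac{dY_s}{ds}=-a\,Y_s\star E^sA_n-a\,W_s\star E^s\fD_n\Lambda,\qquad Y_0=0 .
\]
They are therefore equal. In the same way $W_{s+t}=W_s\star E^sW_t$. Giving $U_s$
the weight $s$, we obtain
\begin{equation}\label{Ucov}
\delta_\Lambda U_s=i[\Lambda,U_s],\qquad U_s\circ U_t=U_{s+t},\qquad
U_s=1-saA_n+O(a^2).
\end{equation}

The operator $\widehat U_s$ is a covariant version of $E^s$. This allows us to
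covariantise (\ref{D}) in closed form:
\begin{equation}\label{cD}
\cD_j=P_j-i\widehat A_j,\qquad
\cD_n=\frac{\widehat U_{-1}-\widehat U_1}{2ia}
+\frac{ia}{2}\,\eta_{nn}\,\cD_j\,\widehat U_{-1}\,\cD^j .
\end{equation}
By (\ref{hat}), (\ref{gt}) and (\ref{Ucov}),
\begin{equation}\label{cDcov}
\cD_\mu^\dagger=-\cD_\mu,\qquad
\delta_\Lambda\cD_\mu=i[\widehat\Lambda,\cD_\mu].
\end{equation}
Also $\cD_\mu=D_\mu$ for $A=0$, and $\cD_\mu\to\p_\mu-iA_\mu$ for $a\to0$. The operators
$i(\cD_\mu-D_\mu)$ are derivative-valued gauge fields in the sense of
Refs.~\cite{f2,DJM}. Here all their coefficients are expressed exactly through the
$n+1$ fields $A_\mu$.

Next we construct the Seiberg-Witten map \cite{SW}. It is not needed to define the
theory, and all statements about it concern formal power series in $a$. We call a
series local if each coefficient is polynomial in $x$, in the fields and in finitely
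many of their derivatives. The ordinary fields are $A^0_\mu$, $\psi^0$ and an adjoint
field $\chi^0$. Their gauge transformations are $\delta^0_\lambda$, and
$\nabla^0_\mu=\p_\mu-iA^0_\mu$.

Put $B_1=A_n$ and $B_2=x^jA_j$, both of weight zero, and
$\Lambda_\alpha=X_\alpha\Lambda$. Equation (\ref{modes}) gives
$x^j[\Lambda,A_j]=[\Lambda,B_2]$, so
$\delta_\Lambda B_\alpha=\Lambda_\alpha+i[\Lambda,B_\alpha]$. Let $\Phi$ stand either
for $A_\mu$, with $\fD=\fD_\mu$, or for a hermitean covariant field $\chi$, with
$\fD f=i[f,\chi]$. In both cases $\fD$ is a derivation and
$\delta_\Lambda\Phi=\fD\Lambda$. Denoting $d/da$ by a dot, we consider
\begin{align}
\dot\Lambda&=-\tfrac14\eps\{B_\alpha,\Lambda_\beta\},\qquad
\dot\Phi=-\tfrac14\eps\{B_\alpha,\,2\Lie_\beta\Phi-\fD B_\beta\},\label{flow}\\
\dot\psi&=K\psi,\qquad
K=-\tfrac14\eps\big(\widehat B_\alpha Z_\beta+Z_\beta\widehat B_\alpha\big),
\label{flowpsi}
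\end{align}
with the ordinary fields and $\lambda$ as initial values. Equations (\ref{flow}) are
the Seiberg-Witten equations for an abelian twist \cite{SW,AC}. The ordering in
(\ref{flowpsi}) is chosen to make $K$ antihermitean. The equations determine each
order from the lower ones, and they preserve locality and hermiticity.

To verify that they define a Seiberg-Witten map, let
$\delta'=\delta_\Lambda-i[\Lambda,\,\cdot\,]$. This is a derivation, and
\[
\delta'B_\alpha=\Lambda_\alpha,\qquad
\delta'(\Lie_\beta\Phi)=\delta'(\fD B_\beta)=\fD\Lambda_\beta,\qquad
\delta'Z_\beta=i\widehat\Lambda_\beta .
\]
Applying it to the right-hand sides of (\ref{flow}) and (\ref{flowpsi}), and using
$\eps X_\beta\Lambda_\alpha=0$, we find
\begin{align*}
\delta'\dot\Phi&=-\tfrac14\eps\big(\{\Lambda_\alpha,2\Lie_\beta\Phi-\fD B_\beta\}
+\{B_\alpha,\fD\Lambda_\beta\}\big)
=\fD\dot\Lambda-\tfrac12\eps\{\Lambda_\alpha,\Lie_\beta\Phi\},\\
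\delta'K&=iL(\dot\Lambda)-\tfrac12\eps\widehat\Lambda_\alpha Z_\beta .
\end{align*}
By (\ref{circ}), the explicit $a$-derivative of $f\circ g$ is
$\frac i2\eps\Lie_\alpha f\circ\Lie_\beta g$. The two identities therefore say that
\[
\delta_\Lambda\dot\Phi=\frac{d}{da}(\fD\Lambda),\qquad
\delta_\Lambda(K\psi)=\frac{d}{da}(i\Lambda\circ\psi).
\]
Consequently the differences $\delta^0_\lambda\Phi-\fD\Lambda$ and
$\delta^0_\lambda\psi-i\Lambda\circ\psi$ obey a homogeneous linear system of
differential equations in $a$. They vanish at $a=0$, and hence to all orders.

We write the solutions as $\psi=\Omega\psi^0$ and $\chi=Q\chi^0$. Both $\Omega$ and $Q$
equal $1$ if $a=0$ or $A^0=0$. Since $K^\dagger=-K$, we have
\begin{equation}\label{Om}
\Omega^\dagger\Omega=1,\qquad
\delta^0_\lambda\Omega=i\widehat\Lambda\,\Omega-i\,\Omega\lambda .
\end{equation}
With $\theta^{\rho\sigma}=a(\delta^\rho_nx^\sigma-\delta^\sigma_nx^\rho)$, the first
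order for $N=1$ is
\begin{equation}
\psi=\psi^0-\tfrac12\theta^{\rho\sigma}A^0_\rho\p_\sigma\psi^0
-\tfrac{na}{4}A^0_n\psi^0+\tfrac18\theta^{\rho\sigma}F^0_{\rho\sigma}\psi^0+O(a^2).
\end{equation}
This is the solution of Ref.~\cite{DJM} with $b_1=1/8$, the value selected there for
massive fermions.

The map for adjoint fields can be made isometric as well. Take $\chi$ of weight
$n/2$, and let ${}^t$ be the transpose for the pairing $\int\tr\chi\chi'$. By
(\ref{cyc}), $\mathrm{ad}_\Lambda=i[\Lambda,\cdot\,]$ is antisymmetric for this
pairing, as is the undeformed $\mathrm{ad}^0_\lambda$. From
$\delta^0_\lambda Q=\mathrm{ad}_\Lambda Q-Q\,\mathrm{ad}^0_\lambda$ we get
$\delta^0_\lambda(Q^tQ)=[\mathrm{ad}^0_\lambda,Q^tQ]$. The binomial series then
defines a local operator with the properties
\begin{equation}\label{Q}
Q'=Q\,(Q^tQ)^{-1/2},\qquad Q'^{\,t}Q'=1,\qquad
\delta^0_\lambda Q'=\mathrm{ad}_\Lambda Q'-Q'\,\mathrm{ad}^0_\lambda .
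\end{equation}

\section{Action}

We return to finite $a$. The Wilson lines bring every component of the field
strength to the weight $n/2$:
\begin{equation}\label{G}
G_{\mu\nu}=U_r\circ F_{\mu\nu}\circ U_r,\qquad
r=r(\mu,\nu)=\frac n4-\frac{w_\mu+w_\nu}{2}.
\end{equation}
In four dimensions $r(n,j)=\frac14$ and $r(i,j)=-\frac14$. The fields $G_{\mu\nu}$
belong to $\cB$, and they are hermitean and covariant. We define
\begin{equation}\label{S}
S=S_g+S_m=\int d^{n+1}x\,\Big\{-\frac14\tr G_{\mu\nu}G^{\mu\nu}
+\bar\psi\,(i\gamma^\mu\cD_\mu-m)\,\psi\Big\}.
\end{equation}
The products shown are pointwise. By (\ref{cyc}) they may be replaced by $\circ$.

The integral converges because elements of $\cB$ are square integrable. It is real
because $G_{\mu\nu}$ is hermitean and $\cD_\mu$ is antihermitean. The matter term is
gauge invariant by (\ref{cDcov}) and $\widehat\Lambda^\dagger=\widehat\Lambda$.
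Since $G_{\mu\nu}\circ G^{\mu\nu}$ is covariant and has weight $n$, (\ref{cyc}) gives
\[
\delta_\Lambda S_g=-\frac i4\int\tr\,[\Lambda,G_{\mu\nu}\circ G^{\mu\nu}]=0 .
\]
Finally, all ingredients are smooth in $a$, and $U_r\to1$ as $a\to0$. We have
obtained our first result.

\medskip\noindent
\emph{For every $n\ge1$, $N\ge1$ and real $a$, and for all fields in $\cB$, the
action (\ref{S}) is finite, real and invariant under (\ref{gt}). It is smooth in $a$,
and at $a=0$ it is the Yang-Mills-Dirac action on Minkowski
space.}\footnote{The argument for $S_g$ uses only that $\eta$ is constant. With
$\cD_\mu=P_\mu-i\widehat A_\mu$ in $S_m$, the statement holds for any constant
metric, and so covers the light-like deformation too.}
\medskip

The field equations also have a closed form. Varying (\ref{W}) gives
\[
\delta U_s=-a\int_0^sd\tau\;U_\tau\circ\delta A_n\circ U_{s-\tau},
\]
and $\delta F_{\mu\nu}=\fD_\mu\delta A_\nu-\fD_\nu\delta A_\mu$. We insert these in
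$\delta S_g=-\frac12\int\tr G^{\mu\nu}\circ\delta G_{\mu\nu}$ and use (\ref{cyc}) and
(\ref{Ucov}). Defining the current, of weight $n-w_\nu$, by
$\delta S_m=\int\tr J^\nu\delta A_\nu$, we obtain
\begin{equation}
\sum_\mu\fD_\mu\big(U_r\circ G^{\mu\nu}\circ U_r\big)
+\frac a2\,\delta^\nu_n\sum_{\rho,\sigma}
\int_{-r(\rho,\sigma)}^{r(\rho,\sigma)}\!d\tau\;
U_\tau\circ G_{\rho\sigma}\circ G^{\rho\sigma}\circ U_{-\tau}=-J^\nu ,
\end{equation}
with $r=r(\mu,\nu)$ in the first term. The matter equation is
$(i\gamma^\mu\cD_\mu-m)\psi=0$. On its solutions gauge invariance of $S_m$ gives
$\int\tr J^\nu\fD_\nu\Lambda=0$ for all $\Lambda$, that is, $\fD_\nu J^\nu=0$.

Let us compare (\ref{S}) for $N=1$ with the known actions. At $a=0$ equation
(\ref{flow}) gives
\[
\dot F_{\mu\nu}=-\eps B_\alpha\Lie_\beta F_{\mu\nu}
+\eps(\Lie_\alpha A_\mu-\p_\mu B_\alpha)(\Lie_\beta A_\nu-\p_\nu B_\beta),
\]
where $\Lie_\alpha A_\mu-\p_\mu B_\alpha=X_\alpha^\rho F_{\rho\mu}$. The Wilson lines in
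(\ref{G}) add $-2raA^0_nF^0_{\mu\nu}$, and $2r+w_\mu+w_\nu=n/2$. Thus
\[
G_{\mu\nu}=F^0_{\mu\nu}-\theta^{\rho\sigma}A^0_\rho\p_\sigma F^0_{\mu\nu}
-\frac{na}{2}A^0_nF^0_{\mu\nu}+\theta^{\rho\sigma}F^0_{\mu\rho}F^0_{\nu\sigma}+O(a^2).
\]
Integrating by parts with $\p_\sigma\theta^{\rho\sigma}=na\,\delta^\rho_n$, we find
\begin{equation}
S_g=-\frac14\int d^{n+1}x\,\Big\{\Big(1-\frac12\theta^{\rho\sigma}F^0_{\rho\sigma}\Big)
F^0_{\mu\nu}F^{0\mu\nu}
+2\theta^{\rho\sigma}F^{0\mu\nu}F^0_{\mu\rho}F^0_{\nu\sigma}\Big\}+O(a^2).
\end{equation}
This is the gauge action in section 4 of Ref.~\cite{DJM}. The compensating factor
$1-naA^0_n$ used there is the beginning of the series for $U_n$.

In the semiclassical limit one keeps $aA_\mu$ fixed and retains only the lowest order
in derivatives. Then $U_s\to e^{-saA_n}$, and the Lagrangian of $S_g$ becomes
$-\frac14e^{-naA_n}\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}$, where
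\[
\mathcal F_{\mu\nu}=e^{a(w_\mu+w_\nu)A_n}\big(\p'_\mu A_\nu-\p'_\nu A_\mu
+\theta^{\rho\sigma}\p_\rho A_\mu\p_\sigma A_\nu\big),\qquad
\p'_\mu=\p_\mu-aw_\mu A_\mu\p_n .
\]
This is a Lie-Poisson field strength in the sense of Ref.~\cite{KKV}, and
$e^{-naA_n}$ is a field-dependent integrating factor as introduced in
Ref.~\cite{K1}.

The weights also explain the five dimensions of Ref.~\cite{MW}. In the calculus used
there every component of the curvature has, in our terminology, weight $2$. Its square
then has weight $n$ only for $n=4$. That analysis concerns actions polynomial in the
curvature, and (\ref{S}) lies outside this class because of the factors $U_r$.

\section{Symmetries and the effective action}

The action (\ref{S}) is invariant under translations of $x^n$ and under the Lorentz
transformations that fix the $x^n$ axis. We first show that, for $N=1$ and $n\ge3$, no
local field redefinition equal to the identity at $a=0$ makes $S_g$ invariant under
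translations of $x^j$.

Let $f_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu$. At order $a$ the only terms of the
Lagrangian that contain $x$ explicitly are $-ax^jv_j$, with
$v_j=f^{\mu\nu}\p_nA_\mu\p_jA_\nu$. At this order a redefinition adds terms
proportional to $\p_\mu f^{\mu\nu}$. If the result were translation invariant, its
explicit $x^j$-derivative would be a divergence, so that
\begin{equation}\label{triv}
v_j=Y_\nu\,\p_\mu f^{\mu\nu}+\p_\mu k^\mu
\end{equation}
with local $Y_\nu$ and $k^\mu$. Insert three complex plane waves $e_be^{ip_b\cdot x}$
with $p_b^2=e_b\cdot p_b=0$, and take the part linear in each. With
$\xi=p_1+p_2+p_3$ this gives $\check v=(\p_\mu+i\xi_\mu)\check k^\mu$, where
$\check v$ is independent of $x$ and $\check k^\mu$ is polynomial in $x$.

Start from a configuration with $\xi=0$ and with $p_1,p_2$ linearly independent. The
tangent planes of the light cone at $p_1$ and $p_2$ together span the whole space. The
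configuration therefore extends to a holomorphic family parametrised by $\xi$. Now
apply $\exp(i\,\p_x\cdot\p_\xi)$ and set $\xi=0$. Since
$e^{i\p_x\cdot\p_\xi}(\p_\mu+i\xi_\mu)=i\xi_\mu e^{i\p_x\cdot\p_\xi}$, we get
$\check v=0$ for the initial configuration. Direct evaluation at $\xi=0$ gives
\[
\check v=-i\,(p_{1n}p_{2j}-p_{2n}p_{1j})\sum_{\rm cyclic}
\big[(p_1\cdot e_2)(e_1\cdot e_3)-(p_1\cdot e_3)(e_1\cdot e_2)\big].
\]
Choose complex orthonormal covectors $u_1,\dots,u_4$ along four coordinate axes, with
$u_1\propto dx^n$ and $u_2\propto dx^j$. Put $p_1=u_1+iu_3$, $p_2=u_2+iu_4$,
$\bar p_1=u_1-iu_3$ and $\bar p_2=u_2-iu_4$. For the transverse polarisations
$e_1=\bar p_2$, $e_2=p_1$, $e_3=\bar p_1-\bar p_2$ the sum is $0-4-4=-8$, and the
prefactor is nonzero. So (\ref{triv}) is impossible. In particular, $S_g$ is not
Maxwell theory in other variables.

To restore translation invariance one must therefore change the action. As in
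Ref.~\cite{DJM}, we keep the form (\ref{S}) and use the ambiguities of the
Seiberg-Witten map, allowing derivative-valued gauge fields. By a \emph{solution} we
mean local series $\psi=\Omega'\psi^0$, $\cD'_\mu$ and $G'_{\mu\nu}$, depending on
$A^0$, with the following properties:
\begin{itemize}
\item[(i)] under $\delta^0_\lambda$ they transform like $\psi$, $\cD_\mu$ and
$G_{\mu\nu}$, with the parameter $\Lambda$ of (\ref{flow});
\item[(ii)] $\cD'_\mu$ is antihermitean, and $G'_{\mu\nu}$ is hermitean of weight $n/2$;
\item[(iii)] at $A^0=0$ we have $\cD'_\mu=D_\mu$ and $G'_{\mu\nu}=0$;
\item[(iv)] at $a=0$ they reduce to $\psi^0$, $\nabla^0_\mu$ and $F^0_{\mu\nu}$.
\end{itemize}
The previous sections provide one solution. Any two differ by covariant terms of
order $a$.

Let $M_\mu=\nabla^0_\mu+O(a)$ be any local, antihermitean, gauge covariant series of
differential operators. We assume that its value $d_\mu$ at $A^0=0$ has constant
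scalar coefficients. We shall construct a solution whose effective Dirac operator is
$\gamma^\mu M_\mu$.

First we need a unitary series $R=1+O(a)$ of differential operators with polynomial
coefficients such that
\begin{equation}\label{R}
R\,d_\mu R^{-1}=D_\mu .
\end{equation}
In momentum space $d_\mu$ is multiplication by $i\pi_\mu(p)$, where $\pi(p)=p+O(a)$ is a
real polynomial at each order. On Fourier transforms define
\[
(R_d\,\phi)(p)=\det\Big(\frac{\p\pi}{\p p}\Big)^{1/2}\phi(\pi(p)).
\]
Each order of $R_d$ is a differential operator with polynomial coefficients in $p$,
and hence also in $x$. It is unitary by the change of variables formula, and
$R_d\,\p_\mu R_d^{-1}=d_\mu$. Defining $R_D$ in the same way from $D_\mu$, we see that
$R=R_DR_d^{-1}$ satisfies (\ref{R}).

Next we covariantise $R$. The series $\log R$ is antihermitean and of order $a$. In it
we replace every $\p_\mu$ by $\nabla^0_\mu$, in any order, take the antihermitean
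part and exponentiate. The result $R_A$ is local and unitary. It equals $R$ at $A^0=0$,
and $\delta^0_\lambda R_A=i[\lambda,R_A]$. Now we set
\begin{equation}\label{sol}
\Omega'=\Omega R_A,\qquad \cD'_\mu=\Omega'M_\mu\Omega'^{-1},\qquad
G'_{\mu\nu}=Q'F^0_{\mu\nu}.
\end{equation}
Property (i) follows from (\ref{Om}), (\ref{Q}) and the covariance of $R_A$ and $M_\mu$.
Property (ii) holds because $\Omega'$ is unitary and $Q'$ acts on hermitean fields.
Property (iii) follows from (\ref{R}), and (iv) holds because $\Omega'=Q'=1$ at $a=0$.
We insert (\ref{sol}) in (\ref{S}). The operator $\Omega'$ commutes with the Dirac
matrices and cancels by unitarity, while $Q'$ cancels by (\ref{Q}). This gives our
second result.

\medskip\noindent
\emph{For every $n$ and $N$ and every $M_\mu$ as above there is a solution of the
Seiberg-Witten map whose effective action is, to all orders in $a$,}
\begin{equation}\label{Seff}
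S'=\int d^{n+1}x\,\Big\{-\frac14\tr F^0_{\mu\nu}F^{0\mu\nu}
+\bar\psi^0(i\gamma^\mu M_\mu-m)\psi^0\Big\}.
\end{equation}

Two choices of $M_\mu$ are of special interest. For the first, expand (\ref{Dstar}) in
$a$, substitute $\p_\mu\to\nabla^0_\mu$ with any ordering, and take the antihermitean
part. Then $d_\mu=D^*_\mu$, and we may take $R=T^{-1}$. By (\ref{dict}) the matter field
in the formulation of Ref.~\cite{DJM} is $\tilde\psi=\mu^{-1/2}T\Omega R_A\psi^0$,
which reduces to $\mu^{-1/2}\psi^0$ at $A^0=0$, as it does there. At first order
(\ref{Seff}) is the final action of that paper. \emph{This proves the conjecture in
section 5 of Ref.~\cite{DJM}, for every ordering of the derivatives.} The same solution
serves for massive and massless fermions.

This action is invariant under all translations. Its invariance under the usual
Lorentz transformations of $A^0$ and $\psi^0$ is, however, only partial. We have
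\[
D^*_\mu=\p_\mu-\frac{ia}{2}\big(\p_n\p_\mu-\eta_{\mu n}\p_\nu\p^\nu\big)+O(a^2),
\]
so the $x^n$ axis is singled out already at first order. The Poincar\'e invariance
stated in Ref.~\cite{DJM} has to be understood with this restriction.

The second choice, $M_\mu=\nabla^0_\mu$, removes the restriction. Now (\ref{Seff}) is
the ordinary Yang-Mills-Dirac action, although the free operator acting on $\psi$ is
still the deformed one, by (iii). The maps $(A^0,\psi^0)\mapsto(A,\psi)$ and
$\lambda\mapsto\Lambda$ are the identity at $a=0$, so they have local inverses order by
order. Hence \emph{$S'$ is a local functional of $A$ and $\psi$, invariant under the
$\star$-gauge transformations (\ref{gt}) and under the full undeformed Poincar\'e group,
to all orders in $a$.} The Poincar\'e group acts on $A^0$ and $\psi^0$ in the usual way,
and on $A$ and $\psi$ through the map.

It remains to give the conserved current for $N=1$. Suppose that
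$M_\mu=\sum_lc_\mu^{\nu_1\dots\nu_l}\nabla^0_{\nu_1}\cdots\nabla^0_{\nu_l}$ with constant
coefficients, as in both choices above. Varying $A^0_\rho$ in the matter part $S'_m$ of
(\ref{Seff}) and integrating by parts, we obtain
\begin{equation}\label{J}
J^{0\rho}=\sum_{l\ge1}\sum_{t=1}^l(-1)^{t-1}
c_\mu^{\nu_1\dots\nu_{t-1}\rho\,\nu_{t+1}\dots\nu_l}\;
\overline{\nabla^0_{\nu_{t-1}}\cdots\nabla^0_{\nu_1}\psi^0}\;\gamma^\mu\,
\nabla^0_{\nu_{t+1}}\cdots\nabla^0_{\nu_l}\psi^0 .
\end{equation}
This current is gauge invariant. The invariance of $S'_m$ gives the off-shell identity
\begin{equation}\label{noether}
\p_\rho J^{0\rho}=i\Big(\frac{\delta S'_m}{\delta\psi^0}\,\psi^0
-\bar\psi^0\,\frac{\delta S'_m}{\delta\bar\psi^0}\Big),
\end{equation}
so (\ref{J}) is conserved on shell to all orders.

Identity (\ref{noether}) holds for any local gauge invariant matter action, and the
Noether current $j^\rho$ of constant phase rotations satisfies it too. By the algebraic
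Poincar\'e lemma \cite{BBH}, an identically conserved local current that vanishes at zero
fields is the divergence of a local antisymmetric tensor. Hence
$J^{0\rho}-j^\rho=\p_\sigma k^{[\sigma\rho]}$. For fields decaying at spatial infinity
the two charges thus agree for every Seiberg-Witten map. The difference between the two
currents found in Ref.~\cite{DJM} does not signal an additional symmetry.

We conclude with the scope of these results. The action (\ref{S}) exists at finite $a$,
whereas (\ref{Seff}) is an identity of formal power series whose convergence we have not
studied. In (\ref{sol}) the covariant terms in the field strength are chosen independently
of those in the gauge field. In Ref.~\cite{DJM} they were induced by the gauge field and
by the compensating factor. This additional freedom is used only for the first term of
(\ref{Seff}), and the proof of the conjecture does not depend on it. The actions
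(\ref{S}) and (\ref{Seff}) share their gauge symmetry and commutative limit, but the
argument following (\ref{triv}) shows that they can be inequivalent, so these two
requirements do not determine the dynamics. We have not addressed covariance under the
$\kappa$-deformed boosts, or quantisation.

\end{document}
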